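\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Multi-parameter martingales without the commutation hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

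\begin{document}
\maketitle

\begin{abstract}
We study maximal operators $f\mapsto\sup_t|\E[f\mid\sF_t]|$, where $(\sF_t)$ is a multi-parameter filtration whose conditional expectations need not commute. Cairoli treated the commuting case, and F\"ollmer proved that bounded martingales converge for Markov random fields satisfying Dobrushin's condition. We show that commutation can be replaced by approximate factorization of entropy, with an arbitrary constant. Under this hypothesis the maximal operator is bounded on $L^p$ for every $p>1$, and $L^p$ bounded martingales converge almost surely. This applies in every dimension to nearest neighbor spin systems with strong spatial mixing, including the Ising model at all temperatures above the critical one. It also applies to all stationary Gaussian fields whose spectral density is bounded above and below. For the spin systems we prove the multi-parameter square function inequality as well. An example shows that entropy cannot be replaced by variance in our general maximal theorem.
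\end{abstract}

\section{Introduction}
This paper establishes $L^p$ bounds for the maximal operators
\begin{equation}\label{EqnMax}
\sM f=\sup_{t\in\N^\nu}|E_tf|,\qquad E_tf=\E[f\mid\sF_t],
\end{equation}
where $\N=\{0,1,\ldots\}$ and the $\sigma$-fields $\sF_t$ increase in each coordinate of $t$. A basic example comes from a random field $(X_v)_{v\in\Z^d}$, with $\nu=d$:
\begin{equation}\label{EqnBoxes}
\sF_t=\sigma(X_v:v\in\Lambda_t),\qquad \Lambda_t=\{v\in\Z^d:|v_\mu|\le t_\mu,\ 1\le\mu\le d\}.
\end{equation}
Here $E_tf$ is the best prediction of $f$ from the observations in a box. One wants to know whether it converges almost surely when the sides of the box tend to infinity at unrelated rates.

Let $\sG_t^\mu$ be the $\sigma$-field generated by all $\sF_s$ with $s_\mu=t_\mu$, and let $P_t^\mu$ be the corresponding conditional expectation. The classical theory assumes the commutation hypothesis $E_sE_t=E_{s\wedge t}$, known as (F4) \cite{CW}. In that case $E_t=P_t^1\cdots P_t^\nu$, and $\nu$ applications of Doob's inequality give Cairoli's theorem \cite{Cai}: $\sM$ is bounded on $L^p$ for $p>1$. Without any hypothesis, even a bounded two-parameter martingale may diverge, as Dubins and Pitman showed \cite{DP}.

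The filtration \eqref{EqnBoxes} satisfies (F4) when the $X_v$ are independent, but in general not when they interact, however weakly. The problem is to find a replacement for (F4) which allows interaction and still gives Cairoli's theorem. We show that an entropy inequality is such a replacement.

\begin{rmk}
The closest earlier work is that of F\"ollmer \cite{Fol}. He proved that bounded multi-parameter martingales converge almost surely for Markov random fields satisfying Dobrushin's uniqueness condition, and that uniqueness of the Gibbs measure is not sufficient. Dobrushin's condition is a smallness assumption on the interaction. For the Ising model in zero field it breaks down before the critical temperature is reached. We know of no earlier theorem covering the remaining high temperatures in general dimension. Our hypothesis requires no smallness, no Markov property, and no rate of decay of correlations.
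\end{rmk}

\subsection{Informal statement of the main results}
For bounded $f\ge0$ and a $\sigma$-field $\sG$, write
\[
H(f\mid\sG)=\E\,\Phi(f)-\E\,\Phi(\E[f\mid\sG]),\qquad \Phi(u)=u\log u.
\]
This is the entropy lost by conditioning on $\sG$. We assume that there is a constant $C_0\ge1$ such that
\begin{equation}\label{EqnHyp}
H(f\mid\sF_t)\le C_0\sum_{\mu=1}^\nu H(f\mid\sG_t^\mu)\qquad\text{for all $t$ and all bounded $f\ge0$.}
\end{equation}

\begin{thm}
If \eqref{EqnHyp} holds, then the operator \eqref{EqnMax} is bounded on $L^p$ for $1<p\le\infty$, and every $L^p$ bounded martingale converges almost surely.
\end{thm}

\begin{thm}
For the Ising model on $\Z^d$ at any temperature above the critical one, with the filtration \eqref{EqnBoxes}, the $L^p$ norms of $f$, of $\sM f$, and of the martingale square function of $f$ are comparable for $1<p<\infty$.
\end{thm}

Section \ref{SecResults} contains the precise and more general statements. The proof of the maximal theorem has two steps. First, a variational choice of weights bounds the probability that $\sM\one_F$ is very close to $1$. Second, high powers of $\frac1\nu\sum_\mu P_t^\mu$ reduce an arbitrary level $\lambda$ to this case. Only about $\log\log(1/\lambda)$ factors are needed, and this is why every $p>1$ is reached.

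\section{Filtrations}\label{SecFilt}
The proof does not use the product structure of the index set, so we work more generally. Throughout, $(\Omega,\sF,\PP)$ is a probability space, $\sigma$-fields are completed, and relations between random variables hold almost surely.

\begin{defn}\label{DefFactor}
Let $I$ be a countable set. A family of $\sigma$-fields $(\sF_t)_{t\in I}$ satisfies $\mathcal{E}(\nu,C_0)$ if there are $\sigma$-fields $\sG_t^\mu\supseteq\sF_t$, for $t\in I$ and $1\le\mu\le\nu$, such that:
\begin{itemize}
\item for each $\mu$, the family $\{\sG_t^\mu:t\in I\}$ is totally ordered by inclusion;
\item the inequality \eqref{EqnHyp} holds.
\end{itemize}
\end{defn}

We keep the notation $E_t$, $P_t^\mu$ and $\sM$ in this setting.

\begin{example}
A filtration with (F4) satisfies $\mathcal{E}(\nu,1)$. Indeed, put $f_0=f$ and $f_\mu=P_t^\mu f_{\mu-1}$. Then $H(f\mid\sF_t)=\sum_\mu H(f_{\mu-1}\mid\sG_t^\mu)$. The $P_t^\mu$ commute and $(a,b)\mapsto a\log(a/b)$ is convex, so Jensen's inequality bounds the $\mu$th term by $H(f\mid\sG_t^\mu)$.
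\end{example}

\section{Random fields}\label{SecFields}
For a random field $(X_v)_{v\in\Z^d}$ and $A\subseteq\Z^d$, write $\sF_A=\sigma(X_v:v\in A)$ and $E_A=\E[\,\cdot\mid\sF_A]$. We take $\sF=\sF_{\Z^d}$, and $\dist$ denotes graph distance. We consider two classes of fields.

For the first, fix a finite set of spins and a translation invariant Hamiltonian given by real valued one-site and symmetric nearest neighbor potentials. Let $\gamma_\Lambda^\tau$ be the Gibbs measure in a finite set $\Lambda$ with boundary condition $\tau$.

\begin{defn}
The system has \emph{strong spatial mixing} if there are $K,c>0$ such that
\begin{equation}\label{EqnSM}
\left|\frac{\gamma_\Lambda^{\tau'}(\sigma_\Gamma)}{\gamma_\Lambda^{\tau}(\sigma_\Gamma)}-1\right|\le Ke^{-c\dist(x,\Gamma)}
\end{equation}
for all finite $\Gamma\subseteq\Lambda$, all configurations $\sigma_\Gamma$ on $\Gamma$, and all $\tau,\tau'$ which differ only at a site $x\notin\Lambda$.
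\end{defn}

Changing the boundary spins of a large cube one at a time shows that such a system has a unique Gibbs measure $\PP$, which is the limit of $\gamma_\Lambda^\tau$ along cubes. We call the resulting field a \emph{mixing spin field}.

\begin{example}\label{ExIsing}
The ferromagnetic Ising model on $\Z^d$, $d\ge2$, with any constant external field, satisfies \eqref{EqnSM} for every $\beta<\beta_c$. Ding, Song, and Sun \cite[Corollary 1.8]{DSS} prove the following total variation form. In any finite volume, flipping a boundary spin at $y$ changes the law of the spins in a set $\Gamma'$ by at most $Ce^{-m\dist(y,\Gamma')}$.

To deduce \eqref{EqnSM}, note that the ratio there equals $\gamma_\Lambda^\tau(g\mid\sigma_\Gamma)/\gamma_\Lambda^\tau(g)$, where $g$ depends only on the neighbors of $x$ and is bounded above and below by positive constants. This suffices when $\dist(x,\Gamma)=1$. Otherwise, apply their estimate in $\Lambda\setminus\Gamma$ and change the spins $y\in\Gamma$ one at a time. The oscillation of $\gamma_\Lambda^\tau(g\mid\sigma_\Gamma)$ is then at most a constant times $\sum_{y\in\Gamma}e^{-m\dist(x,y)}$, which gives \eqref{EqnSM}.
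\end{example}

\begin{defn}
A centered Gaussian field is \emph{uniformly nondegenerate} if there are $0<a\le b<\infty$ such that, for every finitely supported real sequence $(c_v)$,
\begin{equation}\label{EqnGauss}
a\sum c_v^2\le\E\Big(\sum c_vX_v\Big)^2\le b\sum c_v^2.
\end{equation}
\end{defn}

For a stationary field, \eqref{EqnGauss} says that there is a spectral density with values in $[a,b]$.

\section{Statement of results}\label{SecResults}

\begin{thm}\label{ThmMax}
Suppose $(\sF_t)_{t\in I}$ satisfies $\mathcal{E}(\nu,C_0)$. For $1<p\le\infty$,
\[
\Big\|\sup_{t\in I}|E_tf|\Big\|_p\le C\|f\|_p,
\]
where $C$ depends only on $p$ and the product $\nu C_0$.
\end{thm}

\begin{cor}\label{CorConv}
Suppose $(\sF_t)_{t\in\N^\nu}$ is increasing and satisfies $\mathcal{E}(\nu,C_0)$. Every martingale $(Y_t)$ which is bounded in $L^p$ for some $p>1$ converges almost surely as $\min_\mu t_\mu\to\infty$.
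\end{cor}

\begin{thm}\label{ThmFields}
Let $X$ be a mixing spin field or a uniformly nondegenerate Gaussian field. Let $\mathcal{A}_1,\ldots,\mathcal{A}_\nu$ be countable families of subsets of $\Z^d$, each totally ordered by inclusion. For $1<p\le\infty$,
\[
\Big\|\sup_{A_1\in\mathcal{A}_1,\ldots,A_\nu\in\mathcal{A}_\nu}|E_{A_1\cap\cdots\cap A_\nu}f|\Big\|_p\le C\|f\|_p,
\]
where $C$ depends only on $p$, $\nu$, and the law of $X$. In particular, for the filtration \eqref{EqnBoxes} and $f\in L^p$, we have $E_tf\to f$ almost surely as $\min_\mu t_\mu\to\infty$.
\end{thm}

No regularity of the sets $A_\mu$ is assumed. With $\nu=2d$, for instance, the supremum can be taken over all boxes.

For the last result, consider \eqref{EqnBoxes} and set $E_t=0$ if some $t_\mu<0$. The martingale differences and the square function are
\[
\Delta_t=\sum_{e\in\{0,1\}^d}(-1)^{e_1+\cdots+e_d}E_{t-e},\qquad Sf=\Big(\sum_{t\in\N^d}|\Delta_tf|^2\Big)^{1/2}.
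\]

\begin{thm}\label{ThmSquare}
Let $X$ be a mixing spin field and $1<p<\infty$. There is a constant $C$ such that, for all $f\in L^p$ and all finitely supported scalar families $(a_t)$,
\[
C^{-1}\|f\|_p\le\|Sf\|_p\le C\|f\|_p,\qquad \Big\|\sum_ta_t\Delta_tf\Big\|_p\le C\sup_t|a_t|\,\|f\|_p.
\]
\end{thm}

\begin{rmk}
Under (F4), inequalities of this kind follow by iterating those of Burkholder \cite{Bur}; see \cite{Met}. In our setting the $\Delta_t$ need not be projections or mutually orthogonal, so even the case $p=2$ requires proof.
\end{rmk}

\section{Two consequences of the entropy inequality}\label{SecEnt}
In Sections \ref{SecEnt}--\ref{SecMax} we assume $\mathcal{E}(\nu,C_0)$. By monotone convergence, we may take $I$ finite when proving Theorem \ref{ThmMax}. Set
\[
\kappa=\frac1{2\nu C_0},\qquad\theta=1-\kappa\in[\tfrac12,1),\qquad \Ent_tf=E_t\Phi(f)-\Phi(E_tf),\qquad T_t=\frac1\nu\sum_{\mu=1}^\nu P_t^\mu.
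\]

\begin{lemma}\label{LemContract}
For bounded $f\ge0$,
\[
\Ent_t(T_tf)\le\frac1\nu\sum_\mu\Ent_t(P_t^\mu f)\le\theta\Ent_tf.
\]
\end{lemma}

\begin{proof}
The first inequality follows from the convexity of $\Phi$ and the identity $E_tP_t^\mu=E_t$. We have
\[
\E\Ent_tf=H(f\mid\sF_t),\qquad \E\Ent_t(P_t^\mu f)=H(f\mid\sF_t)-H(f\mid\sG_t^\mu).
\]
Hence \eqref{EqnHyp} gives the second inequality in expectation. Replacing $f$ by $\one_Bf$, with $B\in\sF_t$, multiplies both sides by $\one_B$. As both sides are $\sF_t$-measurable, the inequality holds almost surely.
\end{proof}

The next lemma is an instance of the duality between entropy inequalities and Brascamp--Lieb inequalities \cite{CC}.

\begin{lemma}\label{LemBL}
For $1\le\mu\le\nu$, let $g_\mu$ be $\sG_t^\mu$-measurable and bounded above and below by positive constants. Then
\[
\Big(E_t\prod_\mu g_\mu^{1/\nu}\Big)^\theta\le\frac1\nu\sum_\mu E_t\big(g_\mu^\theta\big).
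\]
\end{lemma}

\begin{proof}
Suppose $h,u$ are bounded above and below by positive constants and $E_th=1$. Applying $\log x\le x-1$ with $x=u/(hE_tu)$ gives
\begin{equation}\label{EqnVar}
E_t(h\log u)\le\Ent_th+\log E_tu.
\end{equation}
Let $m=E_t\prod g_\mu^{1/\nu}$ and $f=m^{-1}\prod g_\mu^{1/\nu}$, so that $E_tf=1$. Use \eqref{EqnVar} with $h=P_t^\mu f$ and $u=g_\mu^\theta$, and then Lemma \ref{LemContract}:
\[
\theta\Ent_tf+\theta\log m=\frac1\nu\sum_\mu E_t\big((P_t^\mu f)\log g_\mu^\theta\big)
\le\theta\Ent_tf+\frac1\nu\sum_\mu\log E_t\big(g_\mu^\theta\big).
\]
Cancel $\theta\Ent_tf$ and apply the arithmetic--geometric mean inequality.
\end{proof}

\section{A covering estimate}\label{SecCover}
Fix events $B_t\in\sF_t$, $t\in I$, and let $W=\bigcup_tB_t$. The purpose of this section is to show that an event which nearly fills each $B_t$, conditionally on $\sF_t$, cannot be much smaller than $W$.

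\begin{prop}\label{PropCover}
Let $\delta=(\kappa/2)^{1/\kappa}$. If $F$ is an event with $E_t\one_F\ge1-\delta$ on $B_t$ for every $t$, then
\[
\PP(W)\le(2/\kappa)^2\,\PP(F).
\]
\end{prop}

For the strong maximal function, C\'ordoba and Fefferman \cite{CF} obtain such bounds by selecting a subfamily of rectangles. We assign weights instead. Call $(w_t)_{t\in I}$ \emph{admissible} if each $w_t$ is $\sF_t$-measurable and $0\le w_t\le\one_{B_t}$, and write $Z=\sum_tw_t$.

\begin{prop}\label{PropWeights}
For each $\eta>0$ there are admissible weights such that
\begin{gather}
\PP(W)-\eta|I|\le\E Z\le\PP(W),\label{EqnMass}\\
\kappa\,\E Z\le\E(Z^\kappa).\label{EqnReverse}
\end{gather}
\end{prop}

\begin{proof}[Proof of Proposition \ref{PropCover} given Proposition \ref{PropWeights}]
We may assume $\PP(W)>0$. By admissibility,
\[
\E(Z\one_{F^c})=\sum_t\E(w_tE_t\one_{F^c})\le\delta\,\E Z.
\]
Since $Z$ vanishes off $W$, H\"older's inequality on $F$ and on $W\setminus F$, together with \eqref{EqnReverse}, gives
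\[
\kappa\,\E Z\le(\E Z)^\kappa\PP(F)^\theta+(\delta\,\E Z)^\kappa\PP(W)^\theta.
\]
Let $\eta\to0$ and use \eqref{EqnMass}. We obtain $(\kappa-\delta^\kappa)\PP(W)^\theta\le\PP(F)^\theta$. The result follows because $\delta^\kappa=\kappa/2$ and $\theta\ge\frac12$.
\end{proof}

The weights will maximize a logarithmic functional. The first order conditions in the next lemma are of the kind familiar from log-optimal investment \cite{BC}.

\begin{lemma}\label{LemOpt}
For each $\eta>0$ there are admissible weights such that, for every $t$, the function $G_t=E_t\big((\eta+Z)^{-1}\big)$ satisfies $G_t\le1$ on $B_t$ and $G_t=1$ on $\{w_t>0\}$.
\end{lemma}

\begin{proof}
The admissible weights form a closed, bounded, convex subset of $(L^2)^I$. On this set the functional
\[
J(w)=\E\big(\log(\eta+Z)-Z\big)
\]
is concave and norm continuous, hence weakly upper semicontinuous. It therefore has a maximizer $w$. Suppose $u$ is $\sF_t$-measurable and replacing $w_t$ by $w_t+su$ preserves admissibility for $0\le s\le1$. Differentiating at $s=0$ gives $\E\big(u(G_t-1)\big)\le0$.

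The choice $u=-w_t\one_{\{G_t<1\}}$ shows that $G_t\ge1$ on $\{w_t>0\}$. The choice $u=(\one_{B_t}-w_t)\one_{\{G_t>1\}}$ shows that $w_t=1$ on $B_t\cap\{G_t>1\}$. But $G_t\le(\eta+w_t)^{-1}<1$ wherever $w_t=1$, so this last event is null.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropWeights}]
Take the weights of Lemma \ref{LemOpt}. Then
\[
\E Z=\sum_t\E(w_tG_t)=\E\frac{Z}{\eta+Z}=\PP(W)-\E\frac{\eta\one_W}{\eta+Z}.
\]
The last expectation is at most $\eta\sum_t\E(\one_{B_t}G_t)\le\eta|I|$. This proves \eqref{EqnMass}.

For each $\mu$, choose a total order $\le_\mu$ on $I$ such that $s\le_\mu t$ implies $\sG_s^\mu\subseteq\sG_t^\mu$, and put
\[
Z_t^\mu=\sum_{s\le_\mu t}w_s.
\]
Then $g_\mu=(\eta+Z_t^\mu)^{-1}$ is $\sG_t^\mu$-measurable and $g_\mu\ge(\eta+Z)^{-1}$. By Lemma \ref{LemBL}, on $\{w_t>0\}$ we have
\[
1=G_t^\theta\le\frac1\nu\sum_\mu E_t\big((\eta+Z_t^\mu)^{-\theta}\big).
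\]
Multiply by $w_t$, take expectations, and sum in $t$:
\begin{equation}\label{EqnSum}
\E Z\le\frac1\nu\sum_\mu\E\sum_tw_t(\eta+Z_t^\mu)^{-\theta}.
\end{equation}
For fixed $\mu$ and a fixed point of $\Omega$, the intervals $(Z_t^\mu-w_t,Z_t^\mu]$ partition $(0,Z]$. The inner sum in \eqref{EqnSum} is therefore at most $\int_0^Zu^{-\theta}\,du=Z^\kappa/\kappa$. This proves \eqref{EqnReverse}.
\end{proof}

\section{The maximal inequality (Theorem \ref{ThmMax})}\label{SecMax}
Define the auxiliary operator
\[
\sN f=\frac1\nu\sum_\mu\sup_tP_t^\mu|f|.
\]
Each supremum is over a totally ordered family. By Doob's inequality, $\|\sN f\|_r\le r'\|f\|_r$ for $1<r<\infty$, where $r'=r/(r-1)$. Also, $T_t^kf\le\sN^kf$ for all $f\ge0$, all $t$, and all $k$.

\begin{proof}[Proof of Theorem \ref{ThmMax}]
Let $A$ be an event, $0<\lambda<1$, and $B_t=\{E_t\one_A>\lambda\}$. With $\delta$ as in Proposition \ref{PropCover}, let $k\ge0$ be the least integer such that $7\theta^k\log(e/\lambda)\le\delta$. Then
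\begin{equation}\label{Eqnk}
k\le1+\kappa^{-1}\log\big(7\delta^{-1}\log(e/\lambda)\big).
\end{equation}
We claim that Proposition \ref{PropCover} applies to $F=\{\sN^k\one_A>\lambda/2\}$.

Fix $t$, and write $m=E_t\one_A$ and $h=T_t^k\one_A$. We have $E_th=m$ and $\Ent_t\one_A=m\log(1/m)$. The function $\psi(u)=u\log u-u+1$ is nonnegative, and exceeds $1/7$ on $[0,\frac12]$. On $B_t\setminus F$ we have $h\le\lambda/2\le m/2$. Thus, on $B_t$, $k$ applications of Lemma \ref{LemContract} give
\[
E_t\one_{F^c}\le7E_t\psi(h/m)=\frac7m\Ent_th\le7\theta^k\log(1/m)\le\delta.
\]
This proves the claim. Consequently, for $1<r<\infty$,
\[
\PP(\sM\one_A>\lambda)\le\Big(\frac2\kappa\Big)^2\Big(\frac2\lambda\Big)^r(r')^{kr}\,\PP(A)
\le C\lambda^{-r}\big(\log(e/\lambda)\big)^{C}\,\PP(A),
\]
by \eqref{Eqnk}, where $C$ depends only on $r$ and $\kappa$. The left side vanishes for $\lambda\ge1$. Hence $\sM$ is of restricted weak type $(q,q)$ for every $q>r$, and so for every $q>1$. The Stein--Weiss form of the Marcinkiewicz interpolation theorem \cite[Chapter V]{SW} gives the result for $1<p<\infty$. The case $p=\infty$ is trivial.
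\end{proof}

\begin{proof}[Proof of Corollary \ref{CorConv}]
We may assume $p<\infty$. The one-parameter martingale $f_n=Y_{(n,\ldots,n)}$ converges in $L^p$ to some $f$, and $Y_t=E_tf$ for all $t$. When $\min_\mu t_\mu\ge n$ we have $E_tf_n=f_n$. Therefore
\[
\limsup_t|Y_t-f|\le\sM(f-f_n)+|f-f_n|.
\]
The right side tends to $0$ in $L^p$ as $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{ThmFields}}
We need the following entropy inequality, which is essentially known for both classes of fields.

\begin{prop}\label{PropFactor}
Let $X$ be as in Theorem \ref{ThmFields}. There is $C_0\ge1$ such that
\begin{equation}\label{EqnFactor}
H(f\mid\sF_{A_1\cap\cdots\cap A_\nu})\le C_0\sum_{\mu=1}^\nu H(f\mid\sF_{A_\mu})
\end{equation}
whenever $\Lambda$ is finite, $A_1,\ldots,A_\nu\subseteq\Lambda$, and $f\ge0$ is bounded and $\sF_\Lambda$-measurable.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ThmFields} given Proposition \ref{PropFactor}]
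It suffices to treat finite families $\mathcal{A}_\mu$ and $p<\infty$. Fix a finite $\Lambda$. On $(\Omega,\sF_\Lambda,\PP)$, the $\sigma$-fields $\sF_{A_1\cap\cdots\cap A_\nu\cap\Lambda}$, indexed by $t=(A_1,\ldots,A_\nu)$, satisfy $\mathcal{E}(\nu,C_0)$ with $\sG_t^\mu=\sF_{A_\mu\cap\Lambda}$. Apply Theorem \ref{ThmMax} to $E_\Lambda f$ and let $\Lambda\uparrow\Z^d$. Since $E_{A\cap\Lambda}f\to E_Af$ in $L^p$ for every $A$, the maximal inequality follows. Convergence follows as in Corollary \ref{CorConv}.
\end{proof}

We now prove Proposition \ref{PropFactor}. Write $A=A_1\cap\cdots\cap A_\nu$.

\subsection{Spin fields}\label{SecSpin}
We use a theorem of Caputo and Parisi \cite[Theorem 2.3]{CP}. Under \eqref{EqnSM}, there is a constant $C_0$ such that for every finite $V$, every boundary condition $\tau$, all weights $\alpha_U\ge0$ ($U\subseteq V$), and all $f\ge0$,
\[
\Big(\min_{v\in V}\sum_{U\ni v}\alpha_U\Big)H(f\mid\sF_\emptyset)\le C_0\sum_{U\subseteq V}\alpha_UH(f\mid\sF_{V\setminus U}),
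\]
where $H$ is computed under $\gamma_V^\tau$.

Let $\Lambda'\supseteq\Lambda$ be a cube, and condition $\gamma_{\Lambda'}^\tau$ on the spins in $A$. Apply the theorem in $V=\Lambda'\setminus A$, giving weight $1$ to each of the blocks $\Lambda'\setminus A_\mu$, counted with multiplicity. These blocks cover $V$. Averaging over the spins in $A$ gives \eqref{EqnFactor} for the measure $\gamma_{\Lambda'}^\tau$. Both sides depend continuously on the law of the spins in $\Lambda$, so we may let $\Lambda'\uparrow\Z^d$.

\subsection{Gaussian fields}
We recall the entropy form of the Gaussian Brascamp--Lieb inequality (cf.\ \cite{CC,CLL}). Let $\pi_\mu$ be orthogonal projections on $\R^n$ with $\sum_\mu\pi_\mu\le q\,\mathrm{Id}$. Under the standard Gaussian measure, put $f_\mu=\E[f\mid\pi_\mu x]$ and $\Ent f=\E\Phi(f)-\Phi(\E f)$. Then
\begin{equation}\label{EqnGBL}
\sum_\mu\Ent f_\mu\le q\Ent f.
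\end{equation}
To see this, we may assume $f$ is bounded away from $0$. Let $U_s$ be the Ornstein--Uhlenbeck semigroup, so that $\Ent f=\int_0^\infty\E\big(|\nabla U_sf|^2/U_sf\big)\,ds$. This semigroup commutes with $f\mapsto f_\mu$. For $g=U_sf$, the Cauchy--Schwarz inequality gives $\E(|\nabla g_\mu|^2/g_\mu)\le\E(|\pi_\mu\nabla g|^2/g)$. Summing in $\mu$ and integrating in $s$ yields \eqref{EqnGBL}.

For $B\subseteq\Lambda$, let $\mathcal{H}_B\subseteq L^2$ be the span of the $X_v$, $v\in B$, and let $\pi_B$ be the orthogonal projection onto it. For $\xi=\sum_{v\in\Lambda}c_vX_v$, \eqref{EqnGauss} gives
\[
a\sum_{v\notin B}c_v^2\le\|\xi-\pi_B\xi\|_2^2\le b\sum_{v\notin B}c_v^2.
\]
Hence $\sum_\mu\|\xi-\pi_{A_\mu}\xi\|_2^2\ge\frac ab\|\xi-\pi_A\xi\|_2^2$. The space $\mathcal{K}=\mathcal{H}_\Lambda\ominus\mathcal{H}_A$ is invariant under each $\pi_{A_\mu}$, and on it we therefore have $\sum_\mu\pi_{A_\mu}\le(\nu-a/b)\,\mathrm{Id}$. The variables in $\mathcal{K}$ are independent of $\sF_A$. Applying \eqref{EqnGBL} on $\mathcal{K}$, conditionally on $\sF_A$, and taking expectations gives
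\[
\sum_\mu\big(H(f\mid\sF_A)-H(f\mid\sF_{A_\mu})\big)\le(\nu-a/b)\,H(f\mid\sF_A).
\]
This is \eqref{EqnFactor} with $C_0=b/a$, and Proposition \ref{PropFactor} is proved.

\section{Preliminary $L^2$ estimates}\label{SecL2}
In this section and the next, $X$ is a mixing spin field. Operator norms without a subscript are on $L^2$. Put $\rho=1-(2C_0)^{-1}$, with $C_0$ as in Section \ref{SecSpin}. The following lemma uses a finite propagation argument familiar from the study of spectral gaps; see, e.g., \cite{KL}.

\begin{lemma}\label{LemCommute}
For all $A,B\subseteq\Z^d$, we have $\|E_AE_B-E_{A\cap B}\|\le\rho^{\dist(A\setminus B,\,B\setminus A)}$.
\end{lemma}

\begin{proof}
If one set contains the other, the operator is $0$. Otherwise, let $n$ be the distance in the statement. By taking strong limits, we may assume that $A$ and $B$ are finite. The norm then depends continuously on the law of the spins in $A\cup B$. So we may work under $\gamma_\Lambda^\tau$, for a cube $\Lambda\supseteq A\cup B$.

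Let $V=\Lambda\setminus(A\cap B)$ and $Q_v=E_{\Lambda\setminus\{v\}}$. By the Markov property, $Q_u$ and $Q_v$ commute unless $u$ and $v$ are adjacent. Let $Q_{\rm e}$ be the product of the $Q_v$ over the even sites of $V$; it is the conditional expectation given all the other spins. Define $Q_{\rm o}$ in the same way using the odd sites. The inequality \eqref{EqnFactor} holds for $\gamma_\Lambda^\tau$. Applying it to $1+sg$ and letting $s\to0$ gives
\[
\|g-E_{A\cap B}g\|_2^2\le C_0\big(\|g-Q_{\rm e}g\|_2^2+\|g-Q_{\rm o}g\|_2^2\big).
\]
Thus the positive semidefinite operator $Q=\frac12(Q_{\rm e}+Q_{\rm o})$ satisfies $\|Q^n-E_{A\cap B}\|\le\rho^n$. It remains to show that $E_AQ^nE_B=E_AE_B$.

Consider a product $R_n\cdots R_1E_B$, where each $R_k$ is $Q_{\rm e}$ or $Q_{\rm o}$. Successively for $k=1,\ldots,n$, delete from $R_k$ every factor $Q_v$ with $\dist(v,B\setminus A)\ge k$. This does not change the product. Indeed, such a factor commutes with the factors retained in $R_1,\ldots,R_{k-1}$, and $Q_vE_B=E_B$ because $v\notin B$. Every retained factor has $\dist(v,B\setminus A)<n$, so that $v\notin A$ and $E_AQ_v=E_A$. Hence $E_AR_n\cdots R_1E_B=E_AE_B$. Averaging over the choices of the $R_k$ finishes the proof.
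\end{proof}

We now allow entries $t_\mu=\infty$ in \eqref{EqnBoxes}. For an integer $i$, write $P_i^\mu$ for $E_t$ with $t_\mu=i$ and all other entries infinite; thus $P_i^\mu=0$ for $i<0$. Following Stein and Street \cite{SS}, we form Littlewood--Paley operators by multiplying one-parameter operators in a fixed order, although they do not commute:
\[
D_i^\mu=P_i^\mu-P_{i-1}^\mu,\qquad D_j=D_{j_1}^1\cdots D_{j_d}^d\quad(j\in\Z^d).
\]
Below, $|\cdot|$ is the maximum norm on $\Z^d$. The number $\epsilon>0$ and the constants implicit in $\lesssim$ depend only on the field and on $p$, and may change from line to line.

\begin{lemma}\label{LemOrth}
For $t\in\N^d$ and $j\in\Z^d$, we have $\|\Delta_tD_j^*\|=\|D_j\Delta_t\|\lesssim2^{-\epsilon|t-j|}$.
\end{lemma}

\begin{proof}
Suppose that $s\le s'$ differ only in the $\mu$th entry, with $s_\mu$ finite. For $L\ge0$,
\begin{equation}\label{EqnA}
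\|(E_{s'}-E_s)P^\mu_{s_\mu-L}\|\le\rho^L.
\end{equation}
This is trivial if $s_\mu<L$ or if $s$ has a negative entry. Otherwise apply Lemma \ref{LemCommute} with $A=\Lambda_{s'}$ and $B=\Lambda_s\cup\{|v_\mu|\le s_\mu-L\}$, for which $A\cap B=\Lambda_s$.

Next, $\|(I-P_{i+L}^\mu)E_{s'}P_i^\mu\|\le\rho^L$ for every $s'$ and $i$. If $s'_\mu\le i+L$, this operator is $0$. If not, let $s$ be $s'$ with its $\mu$th entry replaced by $i+L$, note that $(I-P_{i+L}^\mu)E_s=0$, and use \eqref{EqnA}. By induction, a product $R$ of $m$ operators $E_{s'}$ satisfies $\|(I-P_{i+mL}^\mu)RP_i^\mu\|\le m\rho^L$. Consequently, if $R$ is a product of at most $d$ one-parameter differences, then
\begin{equation}\label{EqnB}
\|(I-P_{i+L}^\mu)RP_i^\mu\|+\|P_i^\mu R(I-P_{i+L}^\mu)\|\lesssim2^{-\epsilon L}.
\end{equation}

Choose $\mu$ with $L:=|t_\mu-j_\mu|=|t-j|$. We may assume $L\ge2$. Write $D_j^*=RD_{j_\mu}^\mu R'$, where $R$ and $R'$ are products of one-parameter differences. If $j_\mu>t_\mu$, the bound follows from \eqref{EqnB} and the identities
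\[
\Delta_t=\Delta_tP_{t_\mu}^\mu,\qquad D_{j_\mu}^\mu=(I-P_{j_\mu-1}^\mu)D_{j_\mu}^\mu.
\]
If $j_\mu<t_\mu$, put $i=j_\mu+\lfloor L/2\rfloor$. Then
\[
\|\Delta_tD_j^*\|\le\|\Delta_tRP_{j_\mu}^\mu\|\lesssim\|\Delta_tP_i^\mu\|+\|(I-P_i^\mu)RP_{j_\mu}^\mu\|.
\]
The second term is controlled by \eqref{EqnB}. For the first, write $\Delta_t$ as a signed sum of $2^{d-1}$ differences $E_{s'}-E_s$ with $s'_\mu=t_\mu$ and $s_\mu=t_\mu-1$, and use \eqref{EqnA}. The two norms in the statement agree because $\Delta_t$ is self-adjoint.
\end{proof}

\section{The square function (Theorem \ref{ThmSquare})}
We pass from $L^2$ to $L^p$ by the square function and vector valued interpolation method of \cite{SS}, whose interpolation step goes back to \cite{NSW}. Two facts about the $D_j$ are needed:
\begin{equation}\label{EqnLP}
\sum_jD_j^*D_j=I\ \text{ strongly on }L^2,\qquad \Big\|\Big(\sum_j|D_jf|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p\quad(1<p<\infty).
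\end{equation}
For fixed $\mu$, the $D_i^\mu$ are mutually orthogonal projections with sum $I$. Summing successively in $j_1,\ldots,j_d$ gives $\sum_j\|D_jf\|_2^2=\|f\|_2^2$, and hence the first statement. For any signs $\varepsilon_i^\mu$, the operator
\[
\Big(\sum_i\varepsilon_i^1D_i^1\Big)\cdots\Big(\sum_i\varepsilon_i^dD_i^d\Big)
\]
is bounded on $L^p$, uniformly in the signs, by Burkholder's theorem \cite{Bur}. The second statement follows from Khinchine's inequality for products of independent signs.

\begin{lemma}\label{LemVector}
Fix $m$ and $1<p<\infty$. Suppose that each $R_t$, $t\in\N^d$, is a signed sum of at most $m$ products of at most $m$ operators $E_s$, and that $\|R_t\|\le\zeta$. Then
\[
\Big\|\Big(\sum_t|R_tg_t|^2\Big)^{1/2}\Big\|_p\le C\zeta^{\min(p,p')-1}\Big\|\Big(\sum_t|g_t|^2\Big)^{1/2}\Big\|_p,
\]
where $C$ depends only on $m$, $p$, and the field.
\end{lemma}

\begin{proof}
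We may restrict to finitely many $t$. The hypotheses are preserved under adjoints, so by duality we may assume $p\le2$. Since $\|R_t\|_{L^1\to L^1}\le m$, interpolation shows that $(g_t)\mapsto(R_tg_t)$ has norm at most $C\zeta^{2/p'}$ on $L^p(\ell^p)$.

Let $\sM$ be the maximal operator over all $E_s$, $s\in(\N\cup\{\infty\})^d$. Then $\sup_t|R_tg_t|\le m\sM^m(\sup_t|g_t|)$. By Theorem \ref{ThmFields}, the same map has norm at most $C$ on $L^p(\ell^\infty)$. Interpolating, with weight $p/2$ on the $L^p(\ell^p)$ estimate, gives the bound $C\zeta^{p-1}$ on $L^p(\ell^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSquare}]
Let $f$ and $g$ be bounded. By \eqref{EqnLP},
\begin{equation}\label{EqnExpand}
\Delta_tf=\sum_{k\in\Z^d}(\Delta_tD_{t+k}^*)D_{t+k}f.
\end{equation}
Lemmas \ref{LemOrth} and \ref{LemVector}, together with \eqref{EqnLP}, give
\[
\|Sf\|_p\lesssim\sum_k2^{-\epsilon|k|}\|f\|_p\lesssim\|f\|_p.
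\]

For $l\in\Z^d$, set $b_l=\sum_t|\langle D_{t+l}\Delta_tf,D_{t+l}g\rangle|$. By \eqref{EqnLP},
\begin{equation}\label{EqnPair}
\sum_t|\langle\Delta_tf,g\rangle|\le\sum_lb_l.
\end{equation}
We estimate $b_l$ in two ways. Lemma \ref{LemVector} with $R_t=D_{t+l}$ and $\zeta=1$, H\"older's inequality, and \eqref{EqnLP} give
\begin{equation}\label{Eqnb1}
b_l\lesssim\|Sf\|_p\|g\|_{p'}.
\end{equation}
On the other hand, the geometric mean of the two bounds from Lemma \ref{LemOrth} gives $\|D_{t+l}\Delta_tD_{t+k}^*\|\lesssim2^{-\epsilon(|k|+|l|)}$. Inserting \eqref{EqnExpand}, applying Lemma \ref{LemVector}, and summing in $k$, we find
\begin{equation}\label{Eqnb2}
b_l\lesssim2^{-\epsilon|l|}\|f\|_p\|g\|_{p'}.
\end{equation}
The bound for $\sum_ta_t\Delta_t$ follows from \eqref{EqnPair} and \eqref{Eqnb2}.

Finally, $\sum_{t\le(n,\ldots,n)}\Delta_tf=E_{(n,\ldots,n)}f\to f$ in $L^2$, so $|\langle f,g\rangle|\le\sum_lb_l$. Use \eqref{Eqnb1} for $|l|\le N$ and \eqref{Eqnb2} for $|l|>N$, and take the supremum over $\|g\|_{p'}\le1$. This gives
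\[
\|f\|_p\le CN^d\|Sf\|_p+C2^{-\epsilon N}\|f\|_p.
\]
For $N$ large, the last term is absorbed into the left side. All three inequalities extend to $L^p$ by density.
\end{proof}

\section{Some comments on the hypothesis}\label{SecComments}
Linearizing \eqref{EqnHyp} at the constant function gives the variance inequality
\begin{equation}\label{EqnVariance}
\|f-E_tf\|_2^2\le C_0\sum_\mu\|f-P_t^\mu f\|_2^2.
\end{equation}
When $\nu=2$, a bound $\|P_t^1P_t^2-E_t\|\le\rho<1$ on the conditional maximal correlation implies \eqref{EqnVariance} with $C_0=(1-\rho)^{-1}$. One might expect a small $\rho$ to be enough for a maximal inequality. In the setting of Definition \ref{DefFactor}, it is not.

\begin{prop}\label{PropExample}
For every $\rho\in(0,1)$ there are a countable set $I$ and totally ordered families $(\sG_t^1)_{t\in I}$ and $(\sG_t^2)_{t\in I}$ with the following properties. With $\sF_t=\sG_t^1\cap\sG_t^2$, we have $\|P_t^1P_t^2-E_t\|\le\rho$ for every $t$, but $\sM$ is unbounded on $L^p$ for every $p<\infty$.
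\end{prop}

\begin{proof}
Let $\alpha=\rho/\pi$ and $N\ge2$. On $\Omega=\{(x,y)\in\R^2:x<1,\ y>0,\ x<y\}$ consider the finite measure
\[
dm=k(y-x)\,dx\,dy,\qquad k(r)=e^{-r}\big(1+\alpha\min(N,1/r)\big),
\]
and let $\PP=m/m(\Omega)$. For $t\in I=\mathbb{Q}\cap(0,1)$, set
\[
\sG_t^1=\sigma\big(y,\max(x,t)\big),\qquad\sG_t^2=\sigma\big(x,\min(y,t)\big).
\]
The first family decreases in $t$ and the second increases. The events $\{y<t\}$, $\{x>t\}$, and $R_t=\{x<t<y\}$ belong to $\sF_t$ and partition $\Omega$ up to a null set. On each of the first two, one of the $P_t^\mu$ is the identity, so $P_t^1P_t^2=E_t$ there.

On $R_t$, use the coordinates $u=t-x$ and $v=y-t$ in $(0,\infty)$. The density is $k(u+v)>0$, and the two $\sigma$-fields are $\sigma(v)$ and $\sigma(u)$. Hence $R_t$ is an atom of $\sF_t$. Both marginal densities equal $q(u)=\int_u^\infty k\ge e^{-u}$. The norm of $P_t^1P_t^2-E_t$ on $R_t$ is therefore the second singular value of the operator on $L^2(0,\infty)$ with kernel $k(u+v)/\sqrt{q(u)q(v)}$. This kernel is the sum of a rank one kernel and a kernel lying between $0$ and $\alpha/(u+v)$. By Hilbert's inequality, the second singular value is at most $\pi\alpha=\rho$.

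Let $A=\{y-x>1\}$. We have
\[
m(R_t)=\int_0^\infty rk(r)\,dr\le2,\qquad m(A\cap R_t)\ge\int_1^\infty re^{-r}\,dr=\frac2e.
\]
Since the $R_t$ cover $\Omega$, it follows that $\sM\one_A\ge1/e$ almost surely. On the other hand,
\[
m(A)=\int_1^\infty(1+r)k(r)\,dr\le3,\qquad m(\Omega)\ge\int_{1/N}^1k(r)\,dr\ge\frac\alpha e\log N.
\]
Thus $\PP(A)\to0$ as $N\to\infty$, and the $L^p$ norm of $\sM$ tends to infinity for every $p<\infty$. The disjoint union of these spaces over $N\ge2$, with weights $2^{1-N}$, is the required example.
\end{proof}

\begin{rmk}
Proposition \ref{PropExample} controls the pairs $(\sG_t^1,\sG_t^2)$, which are the only ones that occur in Definition \ref{DefFactor}. We do not know whether a correlation bound for all pairs $(\sG_s^1,\sG_t^2)$ implies a maximal inequality. Our results also leave open Cairoli's endpoint class $L(\log L)^{\nu-1}$ under \eqref{EqnHyp}, and the zero field Ising model at $\beta\ge\beta_c$.
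\end{rmk}

\end{document}
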